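\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf The Least Dimension of Kakeya Sets in Carnot Groups
\footnotetext{\hspace{-0.35cm}
\endgraf 2020 {\it Mathematics Subject Classification:} Primary 28A78; Secondary 42B25, 53C17.
\endgraf {\it Key words and phrases:} Kakeya set, Hausdorff dimension, Heisenberg group, Carnot group, maximal function.}}
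\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
{\noindent{\bf Abstract.} We determine the least Hausdorff dimension of a Kakeya set of horizontal segments in every Carnot group. It is a sum of ranks computed from the Lie algebra, and the first layer attains it. In the Heisenberg group $\Hn$ it equals $2n+1$, which was known only for $n=1$. We also solve the problem for an arbitrary set of directions, and prove the Kakeya maximal inequality at the critical exponent in all groups of step two. The proofs reduce these statements to the Euclidean Kakeya maximal inequality, which follows in all dimensions from OpenAI's recent local smoothing theorem.}
\end{minipage}
\end{center}

\section{Introduction}

The Kakeya conjecture asserts that a subset of $\R^N$ containing a unit segment in every direction has Hausdorff dimension $N$. It was proved by Davies \cite{D} for $N=2$ and by Wang--Zahl \cite{WZ} for $N=3$. The stronger maximal function conjecture is due to C\'ordoba \cite{Co} for $N=2$. In 2026, manuscripts of OpenAI established the maximal conjecture for $N=3$ \cite{O1}, the set conjecture for $N=4$ \cite{O2}, and finally Sogge's local smoothing conjecture in every dimension \cite{O3}; see also the exposition of X.~Wang \cite{W}. The last result implies the Kakeya maximal conjecture for all $N$.

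Liu \cite{L} posed the corresponding problem for horizontal segments in the Heisenberg groups $\Hn$. His definition makes sense in any Carnot group $\G$. We identify $\G$ with its Lie algebra $V_1\oplus\dots\oplus V_s$ through the exponential map and equip it with a homogeneous distance $d$, for instance the Carnot--Carath\'eodory distance, or the Kor\'anyi distance on $\Hn$. We write $\dim_\G$ for Hausdorff dimension with respect to $d$, and $Q=\sum_j j\dim V_j$ for the dimension of $\G$ itself. Let $S$ be the Euclidean unit sphere of $V_1$, and let $I_v=\{tv: |t|<1/2\}$ for $v\in S$.

\begin{defn}\label{def}
Let $\Omega\subset S$ be nonempty. We call $E\subset\G$ an \emph{$\Omega$-Kakeya set} if each segment $I_v$, $v\in\Omega$, has a left translate $x\cdot I_v$ contained in $E$. An $S$-Kakeya set is called a \emph{Kakeya set}.
\end{defn}

Using the projection theorem of K\"aenm\"aki--Orponen--Venieri \cite{KOV}, Liu proved that the least dimension of a Kakeya set in $\mathbb H^1$ is $3$. F\"assler--Pinamonti--Wald \cite{FPW} strengthened this to an $L^3$ maximal inequality by means of a theorem of Pramanik--Yang--Zahl \cite{PYZ}. Later work includes a bilinear inequality in $\mathbb H^1$ by Galanos \cite{Ga} and finite field analogues by Pham--Pinamonti--Tran--Xue \cite{PPTX}. Venieri \cite{V1,V2} studied a different question, the dimension of Euclidean Kakeya sets in Carnot metrics.

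We are not aware of a sharp result in any other non-abelian Carnot group. Projecting to $V_1$ and applying the Euclidean theorem gives only $\dim_\G E\ge\dim V_1$, which is $2n$ in $\Hn$. The true value depends on the brackets. Put
\begin{equation}\label{D}
D(v)=\sum_{j=0}^{s-1}\rank\big(\ad_v^{\,j}|_{V_1}\big)\quad(v\in V_1),\qquad D=D(\G)=\max_{v\in V_1}D(v).
\end{equation}
Thus $D(v)$ is the linear dimension of the smallest $\ad_v$-invariant subspace containing $V_1$. Our main result is the following.

\begin{thm}\label{main}
Every Kakeya set $E$ in a Carnot group $\G$ satisfies $\dim_\G E\ge D(\G)$, and equality holds for $E=V_1$. In particular, for every $n\ge1$ the least Heisenberg Hausdorff dimension of a Kakeya set in $\Hn$ is $2n+1$.
\end{thm}

For groups of Heisenberg type and for the Engel group, $D$ is the topological dimension. It can be much smaller. In the free Carnot group of rank $r$ and step $s$, the kernel of $\ad_v^{\,j}|_{V_1}$ is $\R v$ for $v\neq0$ and $1\le j<s$, so $D=s(r-1)+1$. For $s=2$ this is $2r-1$, whereas $Q=r^2$.

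Theorem \ref{main} is a case of a more general principle: whatever the set of directions, one cannot do better than to put all the segments through one point. Since $S\subset V_1\subset\G$, directions inherit the distance $d$. Let $\cB(\Omega)=\bigcup_{v\in\Omega}I_v$.

\begin{thm}\label{dir}
For every nonempty $\Omega\subset S$ and every $\Omega$-Kakeya set $E\subset\G$,
\[
\dim_\G E\ \ge\ 1+\dim_\G\Omega\ =\ \dim_\G\cB(\Omega).
\]
\end{thm}

No measurability of $E$ or $\Omega$ is required. Both theorems follow from an inequality for tubes. The \emph{$\delta$-tube} $T_\delta(x,v)$ with direction $v\in S$ is the open $\delta$-neighbourhood of $x\cdot I_v$ in the distance $d$.

\begin{thm}\label{tubes}
Suppose that $Q\le p<\infty$, or that $\G$ has step two and $D\le p<\infty$. Let $0<\delta<1$, and let $\cT$ be a family of $\delta$-tubes whose directions are $\delta$-separated with respect to $d$. Then, for all $\eps>0$ and $f\in L^p(\G)$,
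\begin{equation}\label{tubeineq}
\sum_{T\in\cT}|T|\Big(\frac1{|T|}\int_T|f|\Big)^p\le C\delta^{-\eps}\int_\G|f|^p,
\end{equation}
where $C$ depends only on $\G$, $d$, $p$ and $\eps$. For $p<D$ this statement is false in every Carnot group.
\end{thm}

By duality, \eqref{tubeineq} gives $\int(\sum_T\chi_T)^{p/(p-1)}\lesssim_\eps\delta^{-\eps}\sum_T|T|$. In $\mathbb H^1$, directions are $\delta$-separated for $d$ when their angles are $\delta^2$-separated, up to constants, and the case $p=3$ is the inequality of \cite{FPW}. We obtain their maximal theorem in every Heisenberg group.

\begin{cor}\label{max}
In $\Hn$, let $M_\delta f(v)=\sup_{x}|T_\delta(x,v)|^{-1}\int_{T_\delta(x,v)}|f|$. For $1\le p<\infty$, $0<\delta<1$ and $\eps>0$,
\[
\delta^{-\kappa(p)}\lesssim\|M_\delta\|_{L^p(\Hn)\to L^p(S^{2n-1})}\lesssim_\eps\delta^{-\kappa(p)-\eps},
\qquad \kappa(p)=\max\Big\{\frac1p,\ \frac{2n+2}p-1\Big\}.
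\]
\end{cor}

The one deep result that we use is the Euclidean maximal inequality, stated as Theorem \ref{euc} below. In dimensions $N\ge4$ it rests on the recent manuscript \cite{O3}, and we do not reprove it. What is proved here, independently of \cite{O3}, is that the inequality in $\R^Q$ implies Theorems \ref{main} and \ref{dir} and the case $p\ge Q$ of Theorem \ref{tubes}, and that in step two the inequality in $\R^D$ implies all the results above. Some input of this depth cannot be avoided; see Remark \ref{hard}.

The arguments of \cite{L,FPW} project horizontal lines to parabolas in a plane. They use that vertical planes in $\mathbb H^1$ are abelian, and in a general group we know of no projection which can play this role. We enlarge the family of curves instead. Let $\Delta_t$ denote the dilations of $\G$. A horizontal line has the form $t\mapsto x\cdot\Delta_tv$, and its $\delta$-tube essentially contains every curve $t\mapsto x\cdot\Delta_tb$ with $d(b,v)\lesssim\delta$. These curves are not horizontal, but they are polynomial, and their vector of leading coefficients is $b$ whatever $x$ may be. So each tube occupies a set of leading coefficients as large as its own cross-section, and tubes with separated directions occupy disjoint sets. We then apply Nadjimzadah's device \cite{N} of lifting polynomial curves to straight lines in a higher dimension, which here is exactly $Q$. In step two we fill each tube with straight lines directly, and this gives the critical exponent.

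In higher step, the range of $p$ in Theorem \ref{tubes} may not be optimal.

\begin{prob}
Does \eqref{tubeineq} hold with $p=D$ in every Carnot group of step at least three?
\end{prob}

Section 2 collects facts about Carnot groups, computes the dimension of $V_1$, and states the Euclidean input. Theorem \ref{tubes} is proved in Section 3, and the remaining results in Section 4.

\section{Preliminaries}

We refer to \cite{LD} for the basic theory of Carnot groups. The Lie algebra of $\G$ is $V_1\oplus\dots\oplus V_s$, where $[V_1,V_j]=V_{j+1}$ and $V_{s+1}=\{0\}$. We assume $r=\dim V_1\ge2$, since otherwise $\G=\R$. Fix an inner product for which the layers are orthogonal, and write $x=(x_1,\dots,x_s)$. The identity is $0$, and $x^{-1}=-x$. The maps
\[
\Delta_tx=(tx_1,t^2x_2,\dots,t^sx_s),\qquad t\in\R,
\]
are group homomorphisms. The Baker--Campbell--Hausdorff formula gives
\begin{equation}\label{law}
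(x\cdot y)_j=x_j+y_j+q_j(x,y).
\end{equation}
Here $q_j$ is a polynomial in the components of index less than $j$, it vanishes if $x=0$ or $y=0$, and $q_j(\Delta_tx,\Delta_ty)=t^jq_j(x,y)$. Lebesgue measure, denoted by $|\cdot|$, is invariant under left and right translations. The group $\Hn$ is the case $V_1=\R^{2n}$, $V_2=\R$, with the standard symplectic form as bracket. It has $Q=2n+2$ and $D=2n+1$.

A homogeneous distance is a left invariant distance $d$ which induces the usual topology and satisfies $d(\Delta_tx,\Delta_ty)=t\,d(x,y)$ for $t>0$. We write $\|x\|=d(0,x)$ and $B(x,\delta)$ for open balls. Constants in $\lesssim$ and $\sim$ may depend on $\G$, $d$, $p$ and any indicated parameters, but not on $\delta$. Any continuous function which is homogeneous of degree one and positive away from $0$ is comparable to $\|\cdot\|$. In particular
\begin{equation}\label{norm}
\|x\|\sim\max_j|x_j|^{1/j}.
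\end{equation}
It follows that $|B(x,\delta)|\sim\delta^Q$, that $|x_1-y_1|\lesssim d(x,y)$, and that $d(x,y)\lesssim|x-y|^{1/s}$ on bounded sets. Moreover $d(tv,t'v)\sim|t-t'||v|$ for $v\in V_1$, so $\delta$-tubes have measure $\sim\delta^{Q-1}$. Since $tv=\Delta_tv$, the triangle inequality also gives
\begin{equation}\label{cone}
d(tv,t'v')\lesssim|t-t'|+d(v,v')
\end{equation}
for $t,t'$ in a bounded interval and $v,v'$ in a bounded subset of $V_1$.

The next lemma explains the number $D$. The dimension in part (3) is an instance of Gromov's formula for submanifolds \cite{Gr}; we give a direct proof.

\begin{lem}\label{layer}
\begin{enumerate}
\item[(1)] For all $v,u\in V_1$,
\[
d(v,v+u)\sim\max_{1\le j\le s}|\ad_v^{\,j-1}u|^{1/j}.
\]
\item[(2)] Let $U(v,\delta)=V_1\cap B(v,\delta)$. For $v\in V_1$ with $|v|\le1$ and $0<\delta\le1$, its $r$-dimensional Lebesgue measure satisfies
\[
c\,\delta^{D}\le|U(v,\delta)|\le C_v\,\delta^{D(v)},
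\]
where $c>0$ does not depend on $v$.
\item[(3)] For $0<\delta<1$, the least number of $\delta$-balls needed to cover $\cB(S)$ is $\sim\delta^{-D}$. Moreover $\dim_\G\cB(S)=\dim_\G V_1=D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the logarithmic derivative of the dilations,
\[
\Theta(x)=\frac{d}{d\lambda}\Big|_{\lambda=1}(\Delta_\lambda x)\cdot x^{-1}.
\]
It is continuous and commutes with $\Delta_t$. It is the image of $(x_1,2x_2,\dots,sx_s)$ under the differential of a right translation, so it vanishes only at $x=0$. Hence $\|x\|\sim\max_j|\Theta(x)_j|^{1/j}$. For $x=(-v)\cdot(v+u)$ we have $\Delta_\lambda x=(-\lambda v)\cdot(\lambda(v+u))$, and therefore
\[
\Theta(x)=-v+e^{-\ad_v}(v+u)=e^{-\ad_v}u .
\]
The component of this vector in $V_j$ is $(-\ad_v)^{j-1}u/(j-1)!$, which proves (1).

(2) Let $K_j$ be the kernel of $\ad_v^{\,j}|_{V_1}$, so that $\{0\}=K_0\subset K_1\subset\dots\subset K_s=V_1$. Let $H_j$ be the orthogonal complement of $K_{j-1}$ in $K_j$. Summation by parts gives
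\[
\sum_{j=1}^s j\dim H_j=\sum_{j=0}^{s-1}(r-\dim K_j)=D(v).
\]
Write $u=u^1+\dots+u^s$ with $u^j\in H_j$. Then $\ad_v^{\,j-1}u=\sum_{i\ge j}\ad_v^{\,j-1}u^i$. If $|u^i|\le c'\delta^i$ for all $i$, with $c'$ small, then (1) gives $v+u\in U(v,\delta)$. Thus $|U(v,\delta)|\gtrsim\delta^{D(v)}\ge\delta^D$.

Conversely, let $v+u\in U(v,\delta)$. Since $\ad_v^{\,j-1}$ is injective on $H_j$,
\[
|u^j|\lesssim_v|\ad_v^{\,j-1}u|+\sum_{i>j}|u^i|\lesssim\delta^j+\sum_{i>j}|u^i|.
\]
Downward induction on $j$ gives $|u^j|\lesssim_v\delta^j$, and the upper bound follows.

(3) The set $\cB(S)$ is the Euclidean ball of radius $1/2$ in $V_1$. If the points $v_i\in\cB(S)$ are $\delta$-separated, the sets $U(v_i,\delta/2)$ are disjoint and lie in a fixed bounded set. By (2) there are $\lesssim\delta^{-D}$ of them. This gives the upper bounds for $\cB(S)$.

Ranks are lower semicontinuous and $D(tv)=D(v)$ for $t\neq0$, so $\{v\in\cB(S):D(v)=D\}$ is open and nonempty. Hence it has a subset $Y$ of positive outer Lebesgue measure on which the constant $C_v$ is bounded. By (2), every cover of $Y$ by sets of diameters $\rho_i\le1/2$ has $\sum_i\rho_i^D\gtrsim1$. This gives the lower bounds. Finally, $V_1$ is a countable union of dilates of $\cB(S)$.
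\end{proof}

\begin{rem}\label{const}
The constants in the hypothesis of Theorem \ref{tubes} are immaterial. Since $d$ is doubling, a $c\delta$-separated set is a union of $O_c(1)$ sets which are $\delta$-separated. If $\delta\sim1$, there are boundedly many tubes and \eqref{tubeineq} is H\"older's inequality. Also, \eqref{tubeineq} for an exponent $p_0$ implies it for every $p>p_0$: apply it to $|f|^{p/p_0}$ and use Jensen's inequality.
\end{rem}

We turn to the Euclidean input. For a function $F$ on $\R^N$ and $e\in S^{N-1}$, let $\mathcal K_\eta F(e)$ be the supremum of the averages of $|F|$ over the Euclidean $\eta$-neighbourhoods of unit segments parallel to $e$.

\begin{thm}[Euclidean Kakeya maximal inequality]\label{euc}
For all $N\ge2$, $\eps>0$, $0<\eta<1$ and $F\in L^N(\R^N)$,
\[
\|\mathcal K_\eta F\|_{L^N(S^{N-1})}\le C_{N,\eps}\,\eta^{-\eps}\|F\|_{L^N(\R^N)}.
\]
\end{thm}

This is the consequence of the local smoothing theorem \cite{O3,W} obtained through the classical chain of implications from local smoothing to the Bochner--Riesz, restriction and Kakeya maximal conjectures; see \cite{So,T,BCSS,B}. For $N=2,3$ see also \cite{Co,O1}.

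We need a version for polynomial curves. The lifting in its proof is due to Nadjimzadah \cite[Section 2]{N}, who treats coordinates of equal degree; Lou \cite{Lou} uses it over $\mathbb Q_p$. For $F\ge0$ we put
\[
F^\eta(z)=\sup_{|z'-z|<\eta}F(z').
\]

\begin{lem}\label{poly}
Let $k_1,\dots,k_M$ be positive integers, $N=1+k_1+\dots+k_M$, and $R\ge1$. Let $F\ge0$ be continuous on $\R\times\R^M$, and let $\varphi\ge0$ be measurable on a measurable set $A\subset[-R,R]^M$. Suppose that for each $b\in A$ there is a polynomial map $P=(P_1,\dots,P_M)$, with coefficients in $[-R,R]$, such that
\[
P_i(t)=b_it^{k_i}+\text{lower order terms},\qquad \int_{-R}^RF(t,P(t))\,dt\ge\varphi(b).
\]
Then, for $0<\eta<1$ and $\eps>0$,
\[
\int_A\varphi^N\le C\eta^{-\eps}\int_{\R^{1+M}}(F^\eta)^N,
\]
where $C$ depends only on $N$, $R$ and $\eps$.
\end{lem}

\begin{proof}
Suppose first that all $k_i=1$, so $N=1+M$. For $|y|<\eta$ we have $F(t,P(t))\le F^\eta(t,P(t)+y)$. Average over $y$ and integrate in $t$. The region of integration is covered by $O_R(1)$ neighbourhoods of unit segments parallel to $e_b=(1,b)/|(1,b)|$. Thus $\varphi(b)\lesssim\mathcal K_\eta(F^\eta)(e_b)$. The map $b\mapsto e_b$ is bi-Lipschitz on $[-R,R]^M$, so Theorem \ref{euc} gives the claim.

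In general, use coordinates $X=(X_{ij})$ on $\R^{N-1}$, where $1\le i\le M$ and $0\le j<k_i$, and define
\[
\pi(t,X)=\Big(t,\ \sum_jt^jX_{1j},\ \dots,\ \sum_jt^jX_{Mj}\Big).
\]
Fix $b\in A$ and write $P_i(t)=\sum_jc_{ij}t^j$. Choose any $u_{ij}\in[0,1]$ for $1\le j<k_i$, set $u_{i0}=0$ and $u_{ik_i}=b_i$, and consider the straight line
\[
X_{ij}(t)=c_{ij}-u_{ij}+t\,u_{i,j+1}.
\]
The sums telescope, and $\pi(t,X(t))=(t,P(t))$. The slopes of these lines fill $A\times[0,1]^{N-1-M}$, after reordering the coordinates. For $|t|\le R$ all the lines stay in a ball depending only on $N$ and $R$. Let $0\le\chi\le1$ be continuous, compactly supported, and equal to $1$ on this ball. The first case applies to $\widetilde F=\chi\cdot(F\circ\pi)$ and gives
\[
\int_A\varphi^N\lesssim\eta^{-\eps}\int_{\R^N}(\widetilde F^{c\eta})^N
\]
for any fixed $c\in(0,1)$. The function $\widetilde F^{c\eta}$ is supported in a fixed ball, and it is at most $F^\eta\circ\pi$ if $c$ is small. When $t$ and the $X_{ij}$ with $j\ge1$ are fixed, $\pi$ acts as a translation in the remaining variables. Fubini's theorem therefore bounds the last integral by $C\int(F^\eta)^N$.
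\end{proof}

\section{Proof of Theorem \ref{tubes}}

\begin{proof}[Proof of Theorem \ref{tubes}]
We may assume $f\ge0$. Put $a_T=\delta^{1-Q}\int_Tf$. By Remark \ref{const}, it is enough to prove
\begin{equation}\label{goal}
\delta^{Q-1}\sum_{T\in\cT}a_T^{\,p}\lesssim_\eps\delta^{-\eps}\int f^p
\end{equation}
for $p=Q$, and for $p=D$ when $s=2$.

\bigskip
\emph{Step 1. A criterion for \eqref{goal}.}

Take a maximal $1$-separated subset of $\G$, and assign each tube $T_\delta(x,v)\in\cT$ to one of its points at distance less than $1$ from $x$. The tube lies in a ball of fixed radius about that point, and these balls have bounded overlap. Left translations do not change directions. We may therefore assume that $\|x\|<1$ for all the tubes, and that $f$ is supported in a fixed ball. After dividing $\cT$ into $2r$ families, we may also assume that there is $e\in S$ with $\langle v,e\rangle\ge r^{-1/2}$ for all the directions $v$.

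The function $\tau(x)=\langle x_1,e\rangle$ is a homomorphism from $\G$ to $\R$. Its kernel $W$ is a dilation invariant subgroup, and a linear subspace of dimension $M=\dim\G-1$, where $\dim\G$ is the topological dimension. Identify $W$ with $\R^M$ by an orthonormal basis whose vectors lie in the layers, and $\G$ with $\R\times W$ by $x\mapsto(\tau(x),x-\tau(x)e)$.

For $T=T_\delta(x,v)$, define
\[
w_T=\frac{v}{\tau(v)},\qquad y_T=x\cdot(-\tau(x)w_T)\in W,\qquad \gamma_T(t)=y_T\cdot(tw_T).
\]
Then $\tau(\gamma_T(t))=t$, the points $w_T$ and $y_T$ are uniformly bounded, and $x\cdot I_v\subset\gamma_T([-R+1,R-1])$ for a constant $R$.

\bigskip
\noindent\textsc{Claim I:} \emph{If $T,T'\in\cT$ are distinct, then $d(w_T,w_{T'})\gtrsim\delta$.}

\begin{proof}[Proof of \textsc{Claim I}]
Write $w=w_T$ and $w'=w_{T'}$. The directions of the two tubes are $w/|w|$ and $w'/|w'|$, and $|w|,|w'|\ge1$. By \eqref{cone},
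\[
\delta\le d\Big(\frac w{|w|},\frac{w'}{|w'|}\Big)\lesssim\Big|\frac1{|w|}-\frac1{|w'|}\Big|+d(w,w')\le|w-w'|+d(w,w')\lesssim d(w,w').\qedhere
\]
\end{proof}

\noindent\textsc{Claim II:} \emph{Let $k_1,\dots,k_M$ be positive integers. Suppose that there are measurable sets $A_T$, $T\in\cT$, contained in a fixed bounded subset of $W$, with the following properties.
\begin{enumerate}
\item[(a)] The sets $A_T$ are pairwise disjoint.
\item[(b)] The $M$-dimensional measure of $A_T$ is $\gtrsim\delta^{Q-1}$.
\item[(c)] For each $b\in A_T$ there is a polynomial curve $\sigma(t)=(t,P(t))$ in $\G$, with uniformly bounded coefficients, such that $P_i(t)=b_it^{k_i}+$ lower order terms, and $d(\sigma(t),\gamma_T(t))\lesssim\delta$ for $|t|\le R$.
\end{enumerate}
Then \eqref{goal} holds with $p=1+k_1+\dots+k_M$.}

\begin{proof}[Proof of \textsc{Claim II}]
For a large constant $C_1$, consider the continuous function
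\[
F(x)=\delta^{-Q}\int_{B(x,C_1\delta)}f .
\]
Let $\sigma$ be as in (c). Each $y\in T$ is within distance $\delta$ of a point $\gamma_T(t_0)$ with $|t_0|\le R-1$. Hence $y\in B(\sigma(t),C_1\delta)$ whenever $|t-t_0|\le\delta$. Fubini's theorem gives
\[
\int_{-R}^RF(\sigma(t))\,dt\ge\delta^{1-Q}\int_Tf=a_T .
\]
By (a), Lemma \ref{poly} applies with $\varphi=a_T$ on $A_T$, after enlarging $R$ if necessary. Take $\eta=\delta^s$ and use (b) to obtain
\[
\delta^{Q-1}\sum_Ta_T^{\,p}\lesssim_\eps\delta^{-s\eps}\int(F^\eta)^p .
\]
The support of $F$ lies in a fixed bounded set, where a Euclidean $\delta^s$-ball has $d$-diameter $\lesssim\delta$. Thus $F^\eta(x)\le\delta^{-Q}\int_{B(x,C_2\delta)}f$ for some constant $C_2$. By H\"older's inequality and Fubini's theorem, $\int(F^\eta)^p\lesssim\int f^p$.
\end{proof}

\bigskip
\emph{Step 2. Filling a tube with dilation curves.}

Let $k_i=j$ when the $i$-th basis vector of $W$ belongs to $V_j$. Then $1+\sum_ik_i=Q$. For a small constant $c>0$, put
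\[
A_T=\{\,w_T\cdot h-e:\ h\in W,\ \|h\|<c\delta\,\}\subset W .
\]
We check the three conditions of \textsc{Claim II}. Since $A_T+e\subset B(w_T,c\delta)$, condition (a) follows from \textsc{Claim I}. By \eqref{law}, the map $h\mapsto w_T\cdot h-e$ from $W$ to $W$ is triangular and has Jacobian $1$. By \eqref{norm}, the set $W\cap B(0,c\delta)$ has measure $\sim\delta^{Q-1}$. This gives (b).

For (c), let $z=w_T\cdot h$ and $b=z-e\in A_T$. Consider
\[
\sigma(t)=y_T\cdot\Delta_tz=\gamma_T(t)\cdot\Delta_th .
\]
The second expression shows that $\tau(\sigma(t))=t$, and that $d(\sigma(t),\gamma_T(t))=\|\Delta_th\|\lesssim\delta$ for $|t|\le R$. The first, together with \eqref{law}, gives
\[
\sigma(t)_j=t^jz_j+(y_T)_j+q_j(y_T,\Delta_tz).
\]
Every monomial of $q_j$ has total weight $j$ and contains a coordinate of its first argument. Hence the last term has degree less than $j$ in $t$. So the leading coefficients of $\sigma(t)-te$ are the coordinates of $b$, and all the coefficients are bounded. This proves (c), and therefore \eqref{goal} with $p=Q$.

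\bigskip
\emph{Step 3. Filling a tube with straight lines in step two.}

Assume now that $s=2$, and let $m=\dim V_2$, so $Q=r+2m$. We prove \eqref{goal} with $p=r+m$ by applying \textsc{Claim II} with all $k_i=1$. The group law on $V_1\times V_2$ is
\[
(z,\zeta)\cdot(z',\zeta')=\big(z+z',\ \zeta+\zeta'+\tfrac12[z,z']\big).
\]
Fix $T$, and write $w=w_T$, $y_T=(z_0,\zeta_0)$ and $W_1=W\cap V_1$. For a small constant $c>0$, define
\begin{align*}
U&=\{u\in W_1:\ |u|<c\delta,\ |[w,u]|<c^2\delta^2\},\\
Z&=\{\tfrac12[w,a]+\zeta:\ a\in W_1,\ |a|<\delta,\ \zeta\in V_2,\ |\zeta|<\delta^2\},\\
A_T&=\{(w+u-e,\ \tfrac12[z_0,w+u]+\xi):\ u\in U,\ \xi\in Z\}.
\end{align*}
For $u\in U$ we have $d(w,w+u)\lesssim c\delta$. By \textsc{Claim I}, the sets $A_T$ therefore have disjoint projections to $V_1$, which gives (a).

Let $\mu_1,\dots,\mu_l$ be the nonzero singular values of $\ad_w:W_1\to V_2$. In the corresponding orthonormal bases, $U$ contains a box with $l$ sides $\sim\delta\min\{1,\delta/\mu_i\}$ and $r-1-l$ sides $\sim\delta$. Likewise, $Z$ contains a box with $l$ sides $\sim\delta^2\max\{1,\mu_i/\delta\}$ and $m-l$ sides $\sim\delta^2$. The factors involving $\mu_i$ cancel, and
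\[
|A_T|=|U|\,|Z|\gtrsim\delta^{r-1+2m}=\delta^{Q-1}.
\]
This is (b), with a constant which does not depend on the singular values.

For (c), take $u\in U$ and $\xi=\frac12[w,a]+\zeta\in Z$. Put $\zeta'=\zeta-\frac12[u,a]$, so that $|\zeta'|\lesssim\delta^2$, and let
\[
\sigma(t)=y_T\cdot\big(t(w+u),\,t\zeta'\big)\cdot(a,0).
\]
Multiplying out, we find
\[
\sigma(t)=\big(z_0+a,\ \zeta_0+\tfrac12[z_0,a]\big)+t\big(w+u,\ \tfrac12[z_0,w+u]+\xi\big).
\]
This is a straight line with $\tau(\sigma(t))=t$, and $\sigma(t)-te$ has the required slope. On the other hand,
\[
\gamma_T(t)^{-1}\cdot\sigma(t)=\big(tu,\ t\zeta'-\tfrac12t^2[w,u]\big)\cdot(a,0),
\]
which has norm $\lesssim\delta$ for $|t|\le R$. Thus (c) holds. We have proved \eqref{goal} with $p=\dim\G$ for every group of step two.

\bigskip
\emph{Step 4. The critical exponent in step two.}

Let $k=\max_v\rank(\ad_v|_{V_1})$ and $p=D=r+k$. If $k=m$ we are done, so let $k<m$. Identify $V_2$ with $\R^m$. For a set $J$ of $k$ indices, let $\Pi_J:\R^m\to\R^J$ be the coordinate projection. For every $v\in S$ there is $J$ such that
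\begin{equation}\label{minor}
|\Pi_J\zeta|\ge\binom mk^{-1/2}|\zeta|\qquad\text{for all }\zeta\in[v,V_1].
\end{equation}
Indeed, let the columns of an $m\times k$ matrix be an orthonormal basis of a subspace containing $[v,V_1]$. By the Cauchy--Binet formula, some $k\times k$ submatrix has determinant at least $\binom mk^{-1/2}$ in absolute value. Its singular values are at most $1$, so each of them is at least $\binom mk^{-1/2}$.

After dividing $\cT$ into boundedly many families, we may use the same $J$ for all the directions. Let $\G'=V_1\times\R^J$, with bracket $\Pi_J[\cdot,\cdot]$ and any homogeneous distance $d'$. This is a Carnot group of step two, with $\dim\G'=D$ and homogeneous dimension $Q'=Q-2(m-k)$. The map $\Pi(z,\zeta)=(z,\Pi_J\zeta)$ is a Lipschitz homomorphism from $\G$ onto $\G'$, so $\Pi(T)$ lies in a $C\delta$-tube $T'$ with the same direction as $T$. For two directions $v,v'$ of the family, Lemma \ref{layer}(1) and \eqref{minor} give
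\[
d'(v,v')\sim|v-v'|+|\Pi_J[v,v']|^{1/2}\sim|v-v'|+|[v,v']|^{1/2}\sim d(v,v').
\]
Thus the directions remain $c\delta$-separated in $\G'$.

Define $g$ on $\G'$ by letting $g(x')$ be the $L^p$ norm of $f$ on the fibre $\Pi^{-1}(x')$, so that $\|g\|_p=\|f\|_p$. Suppose that $(z,\zeta)$ and $(z,\zeta')$ both lie in $T$. They are $\delta$-close to two points of the axis whose first components differ by $O(\delta)$. Hence their distance is $\lesssim\delta$, that is, $|\zeta-\zeta'|\lesssim\delta^2$. Each fibre of $\Pi$ therefore meets $T$ in measure $\lesssim\delta^{2(m-k)}$. H\"older's inequality on the fibres gives
\[
\int_Tf\lesssim\delta^{2(m-k)(p-1)/p}\int_{T'}g,\qquad\text{and so}\qquad
\delta^{Q-1}a_T^{\,p}\lesssim\delta^{Q'-1}\Big(\delta^{1-Q'}\int_{T'}g\Big)^p .
\]
Summing over $T$, and applying Step 3 and Remark \ref{const} in $\G'$, we obtain \eqref{goal} with $p=D$.

\bigskip
\emph{Step 5. Failure below $D$.}

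Let $\G$ be arbitrary, and let $\Lambda$ be a maximal $\delta$-separated subset of $S$. By \eqref{cone}, $\cB(S)$ is covered by $\lesssim\delta^{-1}\#\Lambda$ balls of radius $C\delta$. Lemma \ref{layer}(3) gives $\#\Lambda\gtrsim\delta^{1-D}$. Take the tubes $T_\delta(0,v)$, $v\in\Lambda$, and $f=\chi_{B(0,\delta)}$. Then $a_T\sim\delta$, and \eqref{goal} yields $\delta^{Q-D+p}\lesssim_\eps\delta^{Q-\eps}$. If this holds for every $\eps>0$, then $p\ge D$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{dir} and Corollary \ref{max}}

The passage from tubes to Hausdorff dimension is a form of Bourgain's pigeonholing argument \cite{B}.

\begin{proof}[Proof of Theorem \ref{dir}]
Let $p$ be an exponent allowed in Theorem \ref{tubes}. Fix $\alpha>\dim_\G E$, $\eps>0$ and an integer $j_0\ge2$. Note that $\alpha>1$, since $E$ contains a segment. Cover $E$ by balls $B(y_i,\rho_i)$ with $0<\rho_i\le2^{-j_0}$ and $\sum_i\rho_i^\alpha\le1$. For $j\ge j_0$, let $\mathcal I_j$ be the set of indices with $2^{-j-1}<\rho_i\le2^{-j}$, so that $\#\mathcal I_j\lesssim2^{j\alpha}$. Put
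\[
E_j=\bigcup_{i\in\mathcal I_j}B(y_i,2^{-j}).
\]
For each $v\in\Omega$, choose $x_v$ with $x_v\cdot I_v\subset E$. Let $\Omega_j$ consist of those $v\in\Omega$ for which the open set
\[
\{t\in(-\tfrac12,\tfrac12):\ x_v\cdot(tv)\in E_j\}
\]
has measure at least $j^{-2}$. Since $\sum_{j\ge2}j^{-2}<1$, the sets $\Omega_j$ cover $\Omega$.

Fix $j$, put $\delta=2^{-j}$, and let $f$ be the indicator function of $\bigcup_{i\in\mathcal I_j}B(y_i,2\delta)$. Then $\int f^p\lesssim\delta^{Q-\alpha}$. For $v\in\Omega_j$, the set $E_j\cap(x_v\cdot I_v)$ contains $\gtrsim j^{-2}\delta^{-1}$ points which are $2\delta$-separated. The $\delta$-balls around them are disjoint, they lie in $T_\delta(x_v,v)$, and $f=1$ on them. Hence the average of $f$ over this tube is $\gtrsim j^{-2}$.

Let $\Lambda_j$ be a maximal $\delta$-separated subset of $\Omega_j$. Theorem \ref{tubes} gives
\[
\#\Lambda_j\cdot\delta^{Q-1}j^{-2p}\lesssim_\eps\delta^{Q-\alpha-\eps},
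\qquad\text{and so}\qquad \#\Lambda_j\lesssim_\eps2^{j(\alpha-1+2\eps)} .
\]
The balls of radius $2^{-j}$ centred in $\Lambda_j$, for $j\ge j_0$, cover $\Omega$. For $\beta=\alpha-1+3\eps$,
\[
\sum_{j\ge j_0}\#\Lambda_j\cdot2^{-j\beta}\lesssim_\eps2^{-j_0\eps},
\]
with a constant independent of $j_0$. Letting $j_0\to\infty$, we see that $\cH^\beta(\Omega)=0$. Therefore $\dim_\G E\ge1+\dim_\G\Omega$.

This applies in particular to $E=\cB(\Omega)$. Conversely, if $\Omega'\subset S$ has diameter at most $\rho\le1$, then \eqref{cone} shows that $\cB(\Omega')$ is covered by $\lesssim\rho^{-1}$ balls of radius $C\rho$. Hence $\cH^\beta(\Omega)=0$ implies $\cH^{\beta+1}(\cB(\Omega))=0$, and $\dim_\G\cB(\Omega)\le1+\dim_\G\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{dir} with $\Omega=S$ and Lemma \ref{layer}(3), every Kakeya set has dimension at least $\dim_\G\cB(S)=D$. The same lemma shows that the Kakeya set $V_1$ has dimension $D$.
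\end{proof}

\begin{proof}[Proof of Corollary \ref{max}]
Let $\omega$ be the symplectic form. If $v,v'\in S$ and $d(v,v')<\delta$, then $|v-v'|\lesssim\delta$ and $|\omega(v,v')|\lesssim\delta^2$. The functional $\omega(v,\cdot)$ is the inner product with a unit vector tangent to $S$ at $v$. Hence $S\cap B(v,\delta)$ has surface measure $\lesssim\delta^{2n-2}\delta^2=\delta^{2n}$. For $v'$ in this set, \eqref{cone} gives $T_\delta(x,v')\subset T_{C\delta}(x,v)$, and so $M_\delta f(v')\lesssim M_{C\delta}f(v)$.

Let $p\ge2n+1$, and let $\Lambda$ be a maximal $\delta$-separated subset of $S$. For each $v\in\Lambda$, choose a $C\delta$-tube with direction $v$ on which the average of $|f|$ is at least $\frac12M_{C\delta}f(v)$. These tubes have measure $\sim\delta^{2n+1}$, so Theorem \ref{tubes} and Remark \ref{const} give
\[
\int_S(M_\delta f)^p\lesssim\delta^{2n}\sum_{v\in\Lambda}M_{C\delta}f(v)^p\lesssim_\eps\delta^{-1-\eps}\int|f|^p .
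\]
This is the upper bound for $p\ge2n+1$. For smaller $p$, interpolate the case $p=2n+1$ with the trivial bound $M_\delta f\lesssim\delta^{-2n-1}\|f\|_1$.

For the lower bound, first take $f=\chi_{B(0,\delta)}$. Then $M_\delta f\gtrsim\delta$ and $\|f\|_p\sim\delta^{(2n+2)/p}$. Next, let $f$ be the indicator function of the $\delta$-neighbourhood of $\cB(S)$. Then $M_\delta f=1$, while $\|f\|_p^p\lesssim\delta^{Q-D}=\delta$ by Lemma \ref{layer}(3).
\end{proof}

\begin{rem}\label{hard}
If $K$ is a Kakeya set in $\R^{2n}$, then $K\times\R$ is a Kakeya set in $\Hn$. A cylinder of unit height over a ball of radius $\rho\le1$ is covered by $\lesssim\rho^{-2}$ Kor\'anyi balls of radius $C\rho$. So the Heisenberg dimension of $K\times\R$ is at most $2$ more than the Euclidean dimension of $K$. Theorem \ref{main} for $\Hn$ therefore implies that Kakeya sets in $\R^{2n}$ have dimension at least $2n-1$. For $n\ge3$, this is stronger than any bound we know of from before \cite{O3}.
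\end{rem}

\end{document}
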